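\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\lto{\longrightarrow}
\newcommand\coh{\operatorname{Coh}}
\newcommand\mo{\operatorname{mod}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\ext{\operatorname{Ext}}
\newcommand\HH{\operatorname{HH}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Inn{\operatorname{Inn}}
\newcommand\ev{\operatorname{ev}}
\newcommand\chara{\operatorname{char}}
\newcommand\op{\mathrm{op}}
\newcommand\mh{\mathcal H}
\newcommand\mv{\mathcal V}
\newcommand\me{\mathcal E}
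\newcommand\mco{\mathcal O}
\newcommand\ms{\mathcal S}
\newcommand\mfm{\mathfrak m}
\newcommand\mbx{\mathbb X}
\newcommand\mbz{\mathbb Z}
\newcommand\mbq{\mathbb Q}
\newcommand\bfD{\mathbf D}
\newcommand\eps{\varepsilon}
\newcommand\wt{\widetilde}

\begin{document}

\begin{abstract}
We compute the graded center of the bounded derived category for all wild
hereditary algebras and all weighted projective curves of negative Euler
characteristic over an algebraically closed field. For a wild hereditary
algebra every element of degree one comes from a derivation, in contrast
with the tame case.
\end{abstract}

\title{The graded center of a wild hereditary category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Hochschild class of degree $n$ of an algebra $A$ produces a natural
transformation from the identity of the derived category to the $n$-th power
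of the suspension. This defines the characteristic morphism
\[\HH^*(A)\lto Z^*(\bfD^b(\mo A)).\]
Its target, the graded center, is formed by all such transformations that
commute with the suspension up to the sign $(-1)^n$. The source can often be
read off from a small resolution. The target involves all objects at once, and
a basic problem is to decide how much of it Hochschild cohomology accounts for.

The characteristic morphism has been studied by Buchweitz and Flenner
\cite{BF}, Lowen \cite{Lo}, and Briggs and G\'elinas \cite{BG}. Neumann and
Szymik \cite{NS} identified it with an edge map in a spectral sequence.
Complete computations of graded centers have usually rested on a classification
of the indecomposable objects, as in \cite{Bo,KY}. In particular, Krause and Ye
\cite{KY} treat hereditary algebras of finite and tame type and weighted
projective lines of non-negative Euler characteristic. In the tame cases the
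center is very large, because every indecomposable in a homogeneous tube
contributes its almost split sequence. They leave the wild cases open, apart
from exhibiting a subalgebra for weighted projective lines. A difference between
tame and wild behavior was later observed for blocks of group algebras by
Carlson and Webb \cite{CW}.

Here we settle the wild cases, and also treat all curves of higher genus.
Throughout, $k$ is an algebraically closed field. For a ring $R$ we write
$\Der(R)$ for the group of all derivations of $R$, with no linearity over $k$
required. Thus $\Der(k)=0$ precisely when $\chara k>0$ or $k$ is algebraic over
$\mbq$. For a vector space $V$ we denote by $T(k,V)$ the graded algebra
$k\oplus V$ with $V$ in degree one and $V^2=0$.

In \S2 we compare two notions for a hereditary category. An element of degree
one in the graded center is a family of classes $\eta_M\in\ext^1(M,M)$
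compatible with all morphisms. A Hochschild class gives more, namely a
self-extension of $M$ that is a functor of $M$. We find two conditions on the
Auslander-Reiten translation under which the two notions agree. In \S3 these
conditions are verified in the wild cases.

In \S4 we deduce that for every connected wild quiver $Q$ without oriented
cycles
\[Z^*(\bfD^b(\mo kQ))\cong T\bigl(k,\ \HH^1(kQ)\oplus\Der(k)\bigr).\]
So every element of degree one is induced by a derivation of the ring $kQ$. If
$\Der(k)=0$, the characteristic morphism of a connected hereditary algebra is
an isomorphism unless the algebra is of Euclidean type, and in that case its
cokernel is infinite dimensional. This may be compared with \cite{BBFR}, where
the algebraic vector fields on many quiver moduli spaces are identified with
$\HH^1(kQ)$. In our situation nothing is assumed about the way $\eta_M$ varies
in algebraic families.

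In \S5 we show that a weighted projective curve $\mbx$ of negative Euler
characteristic, with underlying curve $X$ and weights $p_x$, satisfies
\[Z^*(\bfD^b(\coh\mbx))\cong T\Bigl(k,\ H^1(X,\mco_X)\oplus\Der(\mbx)\oplus
\prod_{p_x=1}\ \prod_{l\ge1}k\Bigr),\]
where $\Der(\mbx)$ is the space of derivations of $k$ that extend to $\mbx$.
This covers the wild weighted projective lines and all smooth projective curves
of genus at least two. Together with \cite{KY}, it determines the graded center
for every piecewise hereditary algebra over $k$.

\section{Natural and functorial self-extensions}

Let $\mh$ be an essentially small hereditary abelian $k$-category whose Hom and
Ext spaces are finite dimensional. We write $f\xi$ for the pushout and $\xi g$
for the pullback of an extension class $\xi$. A \emph{brick} is an object with
endomorphism ring $k$. Two objects are \emph{orthogonal} if there is no nonzero
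morphism between them in either direction. An object is \emph{cogenerated} by
$B$ if it embeds into $B^r$ for some $r$.

\begin{defn}
Let $\mv$ be a full additive subcategory of $\mh$.

(1) A \emph{natural self-extension} on $\mv$ is a family of classes
$\eta_M\in\ext^1(M,M)$, $M\in\mv$, with $f\eta_M=\eta_Nf$ for every
$f\colon M\to N$ in $\mv$. These families form a vector space $Z^1(\mv)$.

(2) A \emph{functorial self-extension} on $\mv$ is an additive functor
$E\colon\mv\to\mh$ together with exact sequences $0\to M\to E(M)\to M\to0$
that are natural in $M$. We do not require $E$ to be $k$-linear. The isomorphism
classes form a vector space $\me(\mv)$. It is the group of self-extensions of
the inclusion in the category of additive functors $\mv\to\mh$.
\end{defn}

Evaluation at objects gives a linear map $\ev\colon\me(\mv)\to Z^1(\mv)$.

\begin{rem}\label{basic}
The following facts are taken from \cite[\S3]{KY}. They hold because each object
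of $\bfD^b(\mh)$ is a finite direct sum of shifted objects of $\mh$ and
$\ext^2$ vanishes.

(1) The ring $Z^*(\bfD^b(\mh))$ lives in degrees $0$ and $1$. Restriction
identifies its component of degree $0$ with the center of $\mh$ and its
component of degree $1$ with $Z^1(\mh)$.

(2) Write $\mh=\mh_1\vee\mh_2$ if every object is a direct sum of objects from
$\mh_1$ and $\mh_2$, and $\Hom(\mh_2,\mh_1)=0=\ext^1(\mh_1,\mh_2)$. In this case
$Z^1(\mh)\cong Z^1(\mh_1)\times Z^1(\mh_2)$.
\end{rem}

From now on we assume Serre duality in the following form. There is a $k$-linear
functor $\tau\colon\mh\to\mh$ with non-degenerate pairings
\[\langle-,-\rangle\colon\ext^1(N,M)\times\Hom(M,\tau N)\lto k\]
such that $\langle f\xi,\varphi\rangle=\langle\xi,\varphi f\rangle$ and
$\langle\xi g,\varphi\rangle=\langle\xi,\tau(g)\varphi\rangle$ whenever these
expressions are defined.

\begin{thm}\label{main}
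Let $\mv$ be a full additive subcategory of $\mh$ that is closed under
subobjects, extensions and $\tau$. Suppose that the following conditions hold.
\begin{enumerate}
\item[(W1)] For $L,M\in\mv$ we have $\ext^1(M,\tau^mL)=0$ for $m\gg0$.
\item[(W2)] Every $U\in\mv$ is cogenerated by an object $B\in\mv$ with this
property: for each $a\ge1$ there are a brick $C$, an integer $r$ and
monomorphisms $B^a\to C\to(\tau B)^r$.
\end{enumerate}
Then $\ev\colon\me(\mv)\to Z^1(\mv)$ is bijective.
\end{thm}

The proof occupies the rest of this section, and we keep the hypotheses of the
theorem. Condition (W1) will show that a natural self-extension respects exact
sequences. Condition (W2) will provide objects whose quotient maps are unique up
to scalars. This allows us to lift subobjects canonically, and then morphisms by
means of their graphs.

Fix $\eta\in Z^1(\mv)$. For $M\in\mv$ and $\varphi\colon M\to\tau M$ put
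$\theta_M(\varphi)=\langle\eta_M,\varphi\rangle$. For $f\colon M\to N$ in $\mv$
and $g\colon N\to\tau M$ we have
\begin{equation}\label{trace}
\theta_M(gf)=\langle f\eta_M,g\rangle=\langle\eta_Nf,g\rangle
=\theta_N(\tau(f)g).
\end{equation}
Taking $N=\tau M$ and $g=1$ gives $\theta_M(\varphi)=\theta_{\tau M}(\tau\varphi)$.
The passage from $gf$ to $\tau(f)g$ is a twisted version of shift equivalence in
the sense of Williams \cite{Wi}.

\begin{lem}\label{additive}
Consider a commutative diagram whose top row is an exact sequence in $\mv$:
\[\begin{CD}
0@>>>L@>i>>N@>p>>M@>>>0\\
@.@V\varphi'VV@V\varphi VV@V\varphi''VV\\
@.\tau L@>\tau i>>\tau N@>\tau p>>\tau M.
\end{CD}\]
Then $\theta_N(\varphi)=\theta_L(\varphi')+\theta_M(\varphi'')$.
\end{lem}

\begin{proof}
Suppose first that the row splits. Choose $r$ and $s$ with $ri=1$, $ps=1$ and
$ir+sp=1$. Then \eqref{trace} gives
\[\theta_N(\varphi)=\theta_N(\varphi ir)+\theta_N(\varphi sp)
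=\theta_L(\tau(r)\varphi i)+\theta_M(\tau(p)\varphi s)
=\theta_L(\varphi')+\theta_M(\varphi'').\]

In general, push out the row along $\varphi'$. We obtain an exact sequence
\[0\lto\tau L\stackrel{i_1}\lto N_1\stackrel{p_1}\lto M\lto0\]
in $\mv$ and a morphism $f\colon N\to N_1$ with $fi=i_1\varphi'$ and $p_1f=p$.
Since $\varphi i=\tau(i)\varphi'$, there is $g\colon N_1\to\tau N$ with
$gf=\varphi$ and $gi_1=\tau i$. Put $\varphi_1=\tau(f)g$. Then
\[\varphi_1i_1=\tau(fi)=\tau(i_1)\tau(\varphi')\quad\text{and}\quad
\tau(p_1)\varphi_1=\tau(p)g=\varphi''p_1,\]
where the last equality is checked by composing with $f$ and with $i_1$. So
$(\tau\varphi',\varphi_1,\varphi'')$ is a diagram of the same kind for the new
row. By \eqref{trace} the three values of $\theta$ have not changed. After $m$
such steps the row is an extension of $M$ by $\tau^mL$, and by (W1) it splits
for large $m$.
\end{proof}

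Consider self-extensions
$0\to M\xrightarrow{\iota}\wt M\xrightarrow{\pi}M\to0$ and
$0\to N\xrightarrow{\iota}\wt N\xrightarrow{\pi}N\to0$. A morphism
$\wt f\colon\wt M\to\wt N$ \emph{lies over} $f\colon M\to N$ if
$\wt f\iota=\iota f$ and $\pi\wt f=f\pi$. If the two extensions represent
$\eta_M$ and $\eta_N$, then such a morphism exists for every $f$, by naturality.
All others have the form $\wt f+\eps c$ with $c\in\Hom(M,N)$, where
$\eps c=\iota c\pi$. We abbreviate $\iota\pi$ to $\eps$.

\begin{prop}\label{exact}
For each exact sequence $0\to L\xrightarrow{i}N\xrightarrow{p}M\to0$ in $\mv$
there is an exact sequence $0\to\wt L\to\wt N\to\wt M\to0$ lying over it whose
terms represent $\eta_L$, $\eta_N$ and $\eta_M$.
\end{prop}

\begin{proof}
Consider the linear map
\begin{align*}
\ext^1(N,L)\times\ext^1(M,N)&\lto\ext^1(L,L)\times\ext^1(N,N)\times\ext^1(M,M),\\
(\alpha,\beta)&\longmapsto(\alpha i,\ i\alpha+\beta p,\ p\beta).
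\end{align*}
By Serre duality, each linear form on its target is given by pairing with a
triple $(-\varphi',\varphi,-\varphi'')$. The value of this form on the image of
$(\alpha,\beta)$ is
\[\langle\alpha,\varphi i-\tau(i)\varphi'\rangle+
\langle\beta,\tau(p)\varphi-\varphi''p\rangle.\]
Hence the form vanishes on the image exactly when the diagram in
Lemma~\ref{additive} commutes, and then it vanishes on $(\eta_L,\eta_N,\eta_M)$
by that lemma. So $(\eta_L,\eta_N,\eta_M)$ is the image of some
$(\alpha,\beta)$.

View $Y=(L\to N\to M)$ as an object of the abelian category of three-term
complexes in $\mh$. We have exact functors $F(W)=(W\xrightarrow{1}W\to0)$ and
$F'(W)=(0\to W\xrightarrow{1}W)$ into this category, and chain maps
\[Y\xrightarrow{(i,1,0)}F(N),\quad F(L)\xrightarrow{(1,i,0)}Y,\quad
Y\xrightarrow{(0,p,1)}F'(M),\quad F'(N)\xrightarrow{(0,1,p)}Y.\]
The class
\[(1,i,0)\,F(\alpha)\,(i,1,0)+(0,1,p)\,F'(\beta)\,(0,p,1)\in\ext^1(Y,Y)\]
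has components $\alpha i$, $i\alpha+\beta p$ and $p\beta$. Its middle term is an
extension of two short exact sequences, and is therefore the required short
exact sequence.
\end{proof}

\begin{lem}\label{rigid}
Each $U\in\mv$ is a subobject of some $N\in\mv$ with the following property.
For every direct summand $L\subseteq U$, the quotient $N/L$ lies in $\mv$ and
$\Hom(N,N/L)$ is spanned by the projection $q_L$.
\end{lem}

\begin{proof}
Choose $B$ as in (W2) and an embedding $U\to B^b$. Take $a>b$ with
$a\ge\dim\ext^1(B,U)$, and a brick $C$ with monomorphisms
$B^a\to C\to(\tau B)^r$. Then $C$ lies in $\mv$, and $U$ is isomorphic to a
proper subobject of $C$. It follows that $\Hom(C,U)=0$ and that both $U$ and $C$
are cogenerated by $\tau B$.

Choose a class in $\ext^1(B^a,U)$ whose components span $\ext^1(B,U)$. Since
$\mh$ is hereditary, it is the restriction of a class $e\in\ext^1(C,U)$. Let
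\[0\lto U\lto N\stackrel{q_U}\lto C\lto0\]
represent $e$. Let $Y$ be $U$ or $C$, and let $g\colon U\to Y$ be the
restriction of a morphism $N\to Y$. Then $ge=0$, and so $g\xi=0$ for all
$\xi\in\ext^1(B,U)$. For every $\varphi\colon Y\to\tau B$ we get
$\langle\xi,\varphi g\rangle=\langle g\xi,\varphi\rangle=0$ for all $\xi$, and
therefore $\varphi g=0$. Since $\tau B$ cogenerates $Y$, we conclude that $g=0$.
Thus every morphism $N\to Y$ factors through $q_U$. This gives $\Hom(N,U)=0$ and
$\Hom(N,C)=kq_U$.

For a direct summand $L$ of $U$, the object $N/L$ is an extension of $C$ by
$U/L$, and $U/L$ is isomorphic to a summand of $U$. So $N/L$ lies in $\mv$, and
$\Hom(N,N/L)$ embeds into $\Hom(N,C)$.
\end{proof}

The calculation with graphs in the next proof is the classical recovery of a ring
from a lattice of subspaces, which goes back to von Staudt and von Neumann
\cite{vN}.

\begin{prop}\label{local}
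For each $G\in\mv$ there are a self-extension $\wt G$ representing $\eta_G$ and a
ring homomorphism $s\colon\End(G)\to\End(\wt G)$ such that $s(f)$ lies over $f$
for all $f$.
\end{prop}

\begin{proof}
Let $U=G_1\oplus G_2\oplus G_3$ be the direct sum of three copies of $G$. Choose
$N\supseteq U$ as in Lemma~\ref{rigid}, and fix $\wt N$ representing $\eta_N$.
For a direct summand $L\subseteq U$, choose a representative of $\eta_{N/L}$ and
a morphism $\wt q_L$ from $\wt N$ to it that lies over $q_L$. Define
\[\wt L=\operatorname{Ker}\wt q_L\subseteq\wt N.\]
By the snake lemma, $\wt L$ is a self-extension of $L$. It does not depend on the
choices. Indeed, two representatives of $\eta_{N/L}$ are isomorphic over the
identity, and by Lemma~\ref{rigid} any other morphism over $q_L$ has the form
$(1+\lambda\eps)\wt q_L$ with $\lambda\in k$. The construction has three
properties.
\begin{enumerate}
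\item[(a)] If $L\subseteq L'$, then $\wt L\subseteq\wt L'$. For we may take
$\wt q_{L'}$ to be the composite of $\wt q_L$ with a morphism over $N/L\to N/L'$.
\item[(b)] If $L=L'\oplus L''$, then $\wt L=\wt L'\oplus\wt L''$. This follows
from (a) and the five lemma.
\item[(c)] $\wt U$ represents $\eta_U$, by Proposition~\ref{exact} applied to
$0\to U\to N\to N/U\to0$.
\end{enumerate}
In particular $\wt U=\wt G_1\oplus\wt G_2\oplus\wt G_3$, and each $\wt G_j$
represents $\eta_G$.

For $f,g,h\in\End(G)$, let $\Gamma(f,g)$ and $\Delta(h)$ be the images of the
morphisms $(1,f,g)$ and $(0,1,h)$ from $G$ to $U$. Since $\Gamma(f,g)$ is a
complement to $G_2\oplus G_3$, property (b) shows that $\wt\Gamma(f,g)$ is the
image of $(1,a,b)\colon\wt G_1\to\wt U$ for unique morphisms
$a\colon\wt G_1\to\wt G_2$ and $b\colon\wt G_1\to\wt G_3$. They lie over $f$ and
$g$. The summand $\Gamma(f,g)\oplus G_3$ does not depend on $g$, so $a=a(f)$
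depends only on $f$. Likewise $b=b(g)$ depends only on $g$. From
$\Gamma(0,0)=G_1$ we get $a(0)=0$ and $b(0)=0$. Similarly, the equality
$\Delta(h)\oplus G_3=G_2\oplus G_3$ shows that $\wt\Delta(h)$ is the image of
$(0,1,c(h))$ for a morphism $c(h)\colon\wt G_2\to\wt G_3$ over $h$.

Now $\Gamma(f,g+hf)$ is contained in $\Gamma(0,g)\oplus\Delta(h)$, which is a
complement to $G_3$ in $U$. So $\wt\Gamma(f,g+hf)$ is contained in
$\wt\Gamma(0,g)\oplus\wt\Delta(h)$. The latter is the kernel of
$(-b(g),-c(h),1)\colon\wt U\to\wt G_3$. Therefore
\[b(g+hf)=b(g)+c(h)a(f).\]
Setting $g=0$ gives $b(hf)=c(h)a(f)$, and it follows that $b$ is additive. The
morphisms $a(1)$, $c(1)$ and $b(1)=c(1)a(1)$ are invertible. From
$b(h)=c(h)a(1)$ and $b(f)=c(1)a(f)$ we obtain
\[b(hf)=b(h)\,b(1)^{-1}\,b(f).\]
So $\wt G=\wt G_1$ and $s(f)=b(1)^{-1}b(f)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
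We may assume that $\mv$ is small. We use the following fact twice: a system of
inhomogeneous linear equations over $k$, each in finitely many unknowns, has a
solution provided that every finite subsystem has one.

\emph{Surjectivity.} Given $\eta$, choose a representative $\wt M$ of $\eta_M$
for each $M\in\mv$, and a morphism $\wt f$ over $f$ for each $f\colon M\to N$.
We seek elements $c_f\in\Hom(M,N)$ such that $E(f)=\wt f+\eps c_f$ defines an
additive functor with $E(M)=\wt M$. This prescribes the values of
\[c_1,\qquad c_{f+g}-c_f-c_g,\qquad c_{gf}-gc_f-c_gf.\]
After choosing bases of the Hom spaces, we have a linear system of the above
kind. A finite subsystem involves only finitely many objects $M_1,\dots,M_n$.
Apply Proposition~\ref{local} to $G=M_1\oplus\dots\oplus M_n$. The images under
$s$ of the $n$ projections decompose $\wt G$ into self-extensions representing
the classes $\eta_{M_j}$. We identify these with the $\wt M_j$ by isomorphisms
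over the identity. Then $s$ solves the subsystem.

\emph{Injectivity.} Let $E$ be a functorial self-extension such that each $E(M)$
splits. Note that $E$ preserves short exact sequences in $\mv$, since it turns
such a sequence into a complex which is an extension of two exact ones. Fix
$G\in\mv$, and let $U=G^3\subseteq N$ be as in Lemma~\ref{rigid}. Choose a
section $\sigma\colon N\to E(N)$. For a direct summand $L\subseteq U$, choose a
section $\sigma'\colon N/L\to E(N/L)$. The difference $E(q_L)\sigma-\sigma'q_L$
factors through $\iota\colon N/L\to E(N/L)$. It is therefore a scalar multiple of
$\iota q_L$ and vanishes on $L$. Hence $\sigma(L)\subseteq E(L)$.

Taking $L=G_j$, we see that $\sigma$ restricts on $U$ to a direct sum of sections
$\sigma_j\colon G\to E(G)$. Taking $L=\Gamma(f,0)$ gives
$\sigma_2f=E(f)\sigma_1$ for all $f\in\End(G)$, and the case $f=1$ gives
$\sigma_1=\sigma_2$. So $E(G)$ has a section that commutes with all endomorphisms
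of $G$. Applying this to finite direct sums, we find that every finite subsystem
of the equations
\[\pi\sigma_M=1,\qquad\sigma_Nf=E(f)\sigma_M\quad(f\colon M\to N),\]
in the unknowns $\sigma_M\in\Hom(M,E(M))$, has a solution. Thus $E$ splits as an
extension of functors.
\end{proof}

\section{Bricks in wild categories}\label{se:bricks}

We apply Theorem~\ref{main} in two situations, which we call (A) and (B).

In situation (A), $Q$ is a finite connected quiver without oriented cycles which
is wild, that is, neither Dynkin nor Euclidean. The category $\mh=\mo kQ$ consists
of its finite dimensional representations, and $\tau$ is the Auslander-Reiten
translation. We let $\mv$ consist of the modules without nonzero preinjective
summands.

In situation (B), $\mbx$ is a \emph{weighted projective curve}. This means a smooth
connected projective curve $X$ of genus $g$ together with integers $p_x\ge1$, one
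for each closed point, such that $D=\{x\mid p_x>1\}$ is finite. We assume that the
Euler characteristic
\[\chi(\mbx)=2-2g-\sum_{x\in D}\Bigl(1-\frac1{p_x}\Bigr)\]
is negative. The category $\mh=\coh\mbx$ consists of the coherent modules over a
sheaf of hereditary orders on $X$ with ramification indices $p_x$. For $g=0$ this
is the category of Geigle and Lenzing, and for $D=\emptyset$ it is $\coh X$. We let
$\mv$ be the category of vector bundles.

We recall some standard facts about (B); see \cite{GL1,Ku,RV}. Serre duality holds
for an autoequivalence $\tau$, and $\coh X$ is a full exact subcategory of $\mh$.
We have $\mh=\mv\vee\mh_0$, where $\mh_0$ is the category of objects of finite
length. It is a coproduct of tubes indexed by the points $x$, and the $p_x$ simple
objects at $x$ form one $\tau$-orbit. Every object of $\mh$ is a quotient of a
direct sum of line bundles, and every bundle has a filtration by line bundles. A
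line bundle maps onto exactly one simple object at each point. Line bundles have a
rational degree, with $\deg\tau L=\deg L-\chi(\mbx)$. Finally, $\Hom(L,L')$ is zero
if $\deg L>\deg L'$, and nonzero if $\deg L'-\deg L$ is large enough.

In both situations $\mv$ is closed under subobjects, extensions and $\tau$. To
treat them together, we call the vector bundles in (B) \emph{regular}. The functor
$\tau$ is left exact, it is fully faithful on objects without nonzero projective
summands, and it induces an autoequivalence of the category of regular objects.

\begin{prop}\label{wild}
In situation \textup{(B)} the conditions \textup{(W1)} and \textup{(W2)} hold. In
situation \textup{(A)} they hold for $Q$ or for the opposite quiver $Q^{\op}$.
\end{prop}

We begin with the asymptotic behavior of $\tau$, which is well known.

\begin{lem}\label{growth}
Let $B$ be regular and $Y\in\mv$, both nonzero. Then $\Hom(\tau^mB,Y)=0$ and
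$\Hom(Y,\tau^mB)\ne0$ for $m\gg0$. Moreover, \textup{(W1)} holds.
\end{lem}

\begin{proof}
In (A) we may take $Y$ to be indecomposable. For regular $Y$ the two statements are
the theorems of Kerner \cite{Ke1} and Baer \cite{Ba}, respectively. For
preprojective $Y$ the first is clear, and the second holds because $\tau^mB$ is
sincere for $m\gg0$; see \cite{Ke2} for these facts.

In (B) both statements hold for line bundles, since $\deg\tau^mL$ tends to infinity.
The first extends to all bundles by means of filtrations. For the second, use a line
bundle quotient of $Y$ and a line subbundle of $B$.

Finally, $\ext^1(M,\tau^mL)$ is dual to $\Hom(\tau^mL,\tau M)$. So (W1) follows,
because high powers of $\tau$ kill preprojective modules.
\end{proof}

The next lemma builds bricks from orthogonal ones by Ringel's method \cite{Ri1}. The
last paragraph of its proof gives a weak form of an embedding theorem of Lukas
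\cite{Lu}.

\begin{lem}\label{bricks}
Let $B_1,\dots,B_4,S$ be pairwise orthogonal bricks in $\mh$, and put
$B=B_1\oplus\dots\oplus B_4$. Suppose that
\begin{enumerate}
\item each $B_i$ is regular and embeds into $\tau B_i$;
\item $\ext^1(S,B_i)\ne0$ for each $i$;
\item $S$ is simple or cogenerated by $\tau B$.
\end{enumerate}
Then \textup{(W2)} holds.
\end{lem}

\begin{proof}
Fix $a\ge1$. The Euclidean quiver $\wt D_4$ with one source and four sinks has a
representation $(f_i\colon V\to V_i)_{1\le i\le4}$ which is a brick and whose five
spaces all have dimension at least $a$. One can take an indecomposable preprojective
representation of large dimension. Choose nonzero classes $x_i\in\ext^1(S,B_i)$, put
$Y=\bigoplus_iB_i\otimes V_i$, and let
\[0\lto Y\lto C\lto S\otimes V\lto0\]
represent the class $\sum_ix_i\otimes f_i$. By orthogonality, an endomorphism of $C$
preserves $Y$ and is determined by the induced linear endomorphisms $u_i$ of $V_i$ and
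$u$ of $V$. These satisfy $x_i\otimes u_if_i=x_i\otimes f_iu$, so they form an
endomorphism of the chosen representation. Hence $C$ is a brick. It contains $B^a$.

We claim that $\tau B$ cogenerates $C$. Let $R$ be the intersection of the kernels of
all morphisms $C\to\tau B$. The space $\ext^1(S,\tau B)$ is dual to
$\Hom(\tau B,\tau S)\cong\Hom(B,S)=0$. So every morphism $Y\to\tau B$ extends to $C$,
and (1) gives $R\cap Y=0$. If $S$ is cogenerated by $\tau B$, then also
$R\subseteq Y$, and so $R=0$. If $S$ is simple, then $R$ embeds into $S\otimes V$ and
is a direct sum of copies of $S$. But $\Hom(S,C)=0$, because $S$ is a proper quotient
of the brick $C$. So again $R=0$.

We now have monomorphisms $B^a\to C\to(\tau B)^r$. They show that $C$ is regular.
Applying $\tau^m$, we see that $\tau^mB$ has the property required in (W2) for every
$m\ge0$.

It remains to show that a given $U\in\mv$ is cogenerated by some $\tau^mB$. Let $R_m$
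be the intersection of the kernels of all morphisms $U\to\tau^mB$. Since $\tau^mB$
embeds into $\tau^{m+1}B$, the $R_m$ form a descending chain. The quotients $U/R_m$ lie
in $\mv$, so a consideration of length or rank shows that the chain becomes stationary,
with value $R_\infty$ say. For large $m$ we have $\ext^1(U/R_\infty,\tau^mB)=0$ by
(W1). Thus every morphism $R_\infty\to\tau^mB$ extends to $U$ and is therefore zero.
Lemma~\ref{growth} now gives $R_\infty=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{wild}]
We have to find bricks as in Lemma~\ref{bricks}. The embeddings will come from the
following observation.
\begin{enumerate}
\item[($*$)] Let $M,M'\in\mv$ with $\ext^1(M',M)\ne0$. If $\ext^1(M',\bar M)=0$ for
every proper quotient $\bar M\in\mv$ of $M$, then $M$ embeds into $\tau M'$.
\end{enumerate}
Indeed, Serre duality gives a nonzero morphism $M\to\tau M'$. Its image $\bar M$ lies in
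$\mv$ and satisfies $\ext^1(M',\bar M)\ne0$, again by Serre duality.

In situation (A), representations of a full subquiver $Q'$ are regarded as
representations of $Q$. This does not change $\Hom$ or $\ext^1$. Note also that a brick
with self-extensions is regular.

\emph{Case 1: $Q$ has two vertices joined by $n\ge3$ arrows.} Let $Q'$ be the full
subquiver on these vertices. Let $B_1,\dots,B_4,S$ be pairwise non-isomorphic
indecomposable representations of $Q'$ with dimension vector $(1,1)$. They are
orthogonal bricks. By the Euler form, $\ext^1$ between any two of them, equal or not, has
dimension at least $n-2$. Their only proper nonzero quotient is the simple injective
representation of $Q'$. So ($*$) embeds $B_i$ into $\tau B_i$ and $S$ into $\tau B_1$.

\emph{Case 2: any other wild quiver.} Then $Q$ has a full subquiver $Q'$ of Euclidean
type. One takes a double arrow if there is one, otherwise a shortest unoriented cycle,
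and otherwise a Euclidean subtree. Since $Q'\ne Q$, some vertex $v$ outside $Q'$ is joined
to $Q'$ by an arrow. After replacing $Q$ by $Q^{\op}$ if necessary, this arrow starts at
$v$. Let $S$ be the simple representation at $v$. Let $B_1,\dots,B_4$ be the simple
regular representations in four distinct homogeneous tubes of $Q'$; see \cite{Ri2}. They
are orthogonal bricks and are nonzero at every vertex of $Q'$. Hence they are orthogonal
to $S$, and $\ext^1(S,B_i)\ne0$.

The translation of $Q'$ fixes $B_i$. So for representations $M$ of $Q'$, the space
$\ext^1(B_i,M)$ is dual to $\Hom(M,B_i)$. This is nonzero for $M=B_i$, and it is zero for
proper quotients of $B_i$ because $B_i$ is a brick. Thus ($*$) embeds $B_i$ into
$\tau B_i$.

\emph{Case 3: a curve with $g\ge2$.} Let $B_1,\dots,B_4,S$ be pairwise non-isomorphic line
bundles of degree zero on $X$. They are orthogonal bricks, and $\ext^1$ between any two of
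them has dimension at least $g-1$ by Riemann-Roch. A line bundle has no proper nonzero
quotient in $\mv$, so ($*$) provides the embeddings.

\emph{Case 4: a curve with $g\le1$.} It suffices to find a simple object $T$, at a point
$x$ say, and infinitely many pairwise orthogonal bricks $M\in\mv$ such that $M$ embeds into
$\tau M$ and $\Hom(M,T)=0$. Indeed, each such $M$ maps onto some simple object at $x$.
Going around the $\tau$-orbit of $T$, we find a simple object $S$ with $\Hom(M,S)=0$ and
$\Hom(M,\tau S)\ne0$. The latter means that $\ext^1(S,M)\ne0$. There are only finitely many
possibilities for $S$, so the same $S$ serves for four of the bricks.

Let $g=1$. Then $D$ contains a point $x$. The line bundles $M$ of degree zero on $X$ are
pairwise orthogonal and have self-extensions, so $M$ embeds into $\tau M$ by ($*$). Each of
them maps onto only one of the $p_x\ge2$ simple objects at $x$. Hence one of these simple
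objects serves as $T$ for infinitely many $M$.

Let $g=0$. Since $\chi(\mbx)<0$, the weights can be lowered to give a weighted projective
line $\mbx'$ of one of the tubular types $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. By
reduction of weights \cite[\S9]{GL2}, there is a non-empty set $\ms$ of simple objects of
$\mh$ such that
\[\mh'=\{M\in\mh\mid\Hom(S',M)=0=\ext^1(S',M)\text{ for all }S'\in\ms\}\]
is equivalent to $\coh\mbx'$. This is an exact abelian subcategory which is closed under
extensions. The semistable bundles of a fixed slope on $\mbx'$ form a family of tubes,
infinitely many of them homogeneous \cite{LM}. So $\mh'$ contains infinitely many pairwise
orthogonal bricks $M$ of infinite length that are fixed by the translation of $\mh'$. Being
indecomposable and of infinite length in $\mh$, they lie in $\mv$.

Let $\bar M\in\mv$ be a quotient of such an $M$. For $S'\in\ms$ we have
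$\Hom(S',\bar M)=0$, and $\ext^1(S',\bar M)$ is a quotient of $\ext^1(S',M)=0$. So $\bar M$
lies in $\mh'$, and $\ext^1(M,\bar M)$ is dual to $\Hom(\bar M,M)$. As in Case~2, ($*$)
embeds $M$ into $\tau M$. Finally, $\Hom(M,\tau S')$ is dual to $\ext^1(S',M)=0$. So we can
take $T=\tau S'$ for any $S'\in\ms$.
\end{proof}

\section{Wild hereditary algebras}

Every connected finite dimensional hereditary $k$-algebra is Morita equivalent to the path
algebra $A=kQ$ of a finite connected quiver without oriented cycles. A derivation $\partial$
of the ring $A$ gives a functorial self-extension on $\mo A$. It sends $M$ to $M\oplus M$
with the action
\[a\cdot(u,w)=(au+\partial(a)w,\ aw).\]
We write $\Inn(A)$ for the inner derivations. The quotient $\Der(A)/\Inn(A)$ is the first
Hochschild cohomology of $A$ over the prime field, and the resulting map to the graded center
is the characteristic morphism in degree one.

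\begin{thm}\label{algebras}
Let $A=kQ$ for a finite connected wild quiver $Q$ without oriented cycles. Then the map
\[\Der(A)/\Inn(A)\lto Z^1(\bfD^b(\mo A))\]
is bijective, and there is an isomorphism of graded algebras
\[Z^*(\bfD^b(\mo A))\cong T\bigl(k,\ \HH^1(A)\oplus\Der(k)\bigr).\]
\end{thm}

\begin{proof}
Let $\mh$ and $\mv$ be as in situation (A), and note that $A\in\mv$. If $E$ is a functorial
self-extension on $\mh$ or on $\mv$, then $E(A)$ is a self-extension of $A$ as a module over
$A\otimes_\mbz A^{\op}$. Conversely, any such extension $\Omega$ splits as a sequence of
right modules, so that $\Omega\otimes_A-$ is a functorial self-extension. The natural map
$E(A)\otimes_AM\to E(M)$ lies over the identity of $M$ and is therefore invertible. Hence
\[\me(\mh)\cong\me(\mv)\cong\ext^1_{A\otimes_\mbz A^{\op}}(A,A)\cong\Der(A)/\Inn(A).\]

Let $\mathcal I$ be the category of preinjective modules. Then $\mh=\mv\vee\mathcal I$, and
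$Z^1(\mathcal I)=0$ because indecomposable preinjective modules have no self-extensions. By
Remark~\ref{basic}, restriction gives $Z^1(\mh)\cong Z^1(\mv)$. Now Theorem~\ref{main} and
Proposition~\ref{wild} show that $\ev\colon\me(\mh)\to Z^1(\mh)$ is bijective for $Q$ or for
$Q^{\op}$. This property is unchanged when $\mh$ is replaced by $\mh^{\op}$, which is
equivalent to $\mo kQ^{\op}$. So it holds for $Q$, and the first assertion follows.

The center of $A$ is $k$, which gives the component of degree zero. Every derivation of $A$
preserves the center and thus restricts to a derivation of $k$. The restriction is zero
exactly when the derivation is $k$-linear. Conversely, a derivation of $k$ extends to $A$ by
acting on the coefficients of paths. Hence $\Der(A)/\Inn(A)\cong\HH^1(A)\oplus\Der(k)$.
\end{proof}

\begin{exm}
By a formula of Happel \cite{Ha1},
\[\dim\HH^1(kQ)=1-|Q_0|+\sum_{\alpha\in Q_1}n_\alpha,\]
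where $n_\alpha$ is the number of paths with the same source and target as the arrow
$\alpha$. For a wild tree the graded center is therefore $T(k,\Der(k))$. It equals $k$ over
$\overline{\mathbb F}_p$ or $\overline\mbq$, and it is infinite dimensional over $\mathbb C$.
For the Kronecker quiver with $n\ge3$ arrows, the component of degree one is
$\mathfrak{pgl}_n(k)\oplus\Der(k)$.
\end{exm}

\begin{cor}
Suppose that $\chara k>0$ or that $k$ is algebraic over $\mbq$. For a finite connected quiver
$Q$ without oriented cycles, the following are equivalent.
\begin{enumerate}
\item The characteristic morphism $\HH^*(kQ)\to Z^*(\bfD^b(\mo kQ))$ is an isomorphism.
\item The algebra $Z^*(\bfD^b(\mo kQ))$ is finite dimensional.
\item The quiver $Q$ is not Euclidean.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $\HH^*(kQ)$ is finite dimensional and lives in degrees $0$ and $1$. By
\cite[\S4]{KY}, the graded center is $k$ for a Dynkin quiver and is infinite dimensional for
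a Euclidean quiver. In the Dynkin case $\HH^*(kQ)=k$ by Happel's formula. The wild case is
Theorem~\ref{algebras}.
\end{proof}

\section{Weighted projective curves}

Let $\mbx$ be a weighted projective curve as in \S\ref{se:bricks}. Denote by $K$ the function
field of $X$ and by $(\mco_x,\mfm_x)$ the local ring at $x$. We define
\[\Der(\mbx)=\{\partial\in\Der(K)\mid\partial\mco_x\subseteq\mco_x\text{ for all }x,\ \
\partial\mfm_x\subseteq\mfm_x\text{ for all }x\in D\}.\]
Such a derivation preserves $k=\bigcap_x\mco_x$. Those that vanish on $k$ are the vector
fields on $X$ that vanish along $D$. If $\chi(\mbx)<0$, then $2-2g-|D|<0$, and there is no
nonzero vector field of this kind. In that case $\Der(\mbx)$ is a subspace of $\Der(k)$.

\begin{thm}\label{curves}
Let $\mbx$ be a weighted projective curve with $\chi(\mbx)<0$. Then there is an isomorphism of
graded algebras
\[Z^*(\bfD^b(\coh\mbx))\cong T\Bigl(k,\ H^1(X,\mco_X)\oplus\Der(\mbx)\oplus
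\prod_{x\notin D}\ \prod_{l\ge1}k\Bigr).\]
\end{thm}

To compute the functorial self-extensions, we use the description of $\mv$ by parabolic
bundles; see \cite{Le}. An object $M$ is a vector bundle on $X$, with generic fiber $M_K$ and
stalks $M_{x,0}$, together with an ascending chain of $\mco_x$-lattices
$(M_{x,j})_{j\in\mbz}$ in $M_K$ for each $x\in D$, subject to
$M_{x,j+p_x}=\mfm_x^{-1}M_{x,j}$. Morphisms are the $K$-linear maps that respect all stalks
and lattices, and exactness is tested on these. The bundles on $X$ are the objects with
$M_{x,0}=M_{x,p_x-1}$ for all $x\in D$.

\begin{prop}\label{functorial}
There is an isomorphism $\me(\mv)\cong H^1(X,\mco_X)\oplus\Der(\mbx)$.
\end{prop}

\begin{proof}
Let $E$ be a functorial self-extension on $\mv$. We first extend it to generic fibers. Any
$K$-linear map $h\colon M_K\to N_K$ can be written as $fu^{-1}$, where $f\colon M(-Z)\to N$ is
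a morphism and $u\colon M(-Z)\to M$ is the inclusion given by an effective divisor $Z$ on $X$.
If $h$ respects the lattices at a point $x$, then $Z$ can be chosen to avoid $x$. By the five
lemma, $E(u)$ is invertible on the generic fiber and on all lattices outside $Z$. Put
$E_K(h)=E(f)E(u)^{-1}$. Enlarging $Z$ shows that this is well defined, additive and compatible
with composition. So $E_K$ is a functorial self-extension on the category of finite dimensional
$K$-spaces, with $E_K(M_K)=E(M)_K$. Moreover, $E_K(h)$ respects the lattices at $x$ whenever
$h$ does.

The object $P=E(\mco_X)$ is a bundle on $X$ and has a class $[P]\in H^1(X,\mco_X)$. For
$f\in K=\End_K(K)$, the endomorphism $E_K(f)$ of $P_K$ lies over $f$. Hence
\[E_K(f)=f+\partial(f)\eps\]
for a unique $\partial(f)\in K$. Since $E_K$ is an additive functor, $\partial$ is a derivation.
If $f\in\mco_x$, then $E_K(f)$ preserves $P_{x,0}$, and so $\partial(f)\in\mco_x$.

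Now fix $x\in D$. For $a\ge0$ let $L_a$ be the line bundle with generic fiber $K$ that agrees
with $\mco_X$ away from $x$ and has $(L_a)_{x,j}=(\mco_X)_{x,j+a}$. We claim that
\begin{equation}\label{shift}
E(L_a)_{x,j}=P_{x,j+a}\quad\text{inside }P_K.
\end{equation}
This holds for $a=0$; assume it for $a$. By the five lemma, the chains $E(L_{a+1})_{x,j}$ and
$P_{x,j+a+1}$ both jump exactly where the chain of $L_{a+1}$ does. This happens once in each
period, so it suffices to compare them at a single index. Since $p_x\ge2$, there is $j$ such that
$p_x$ does not divide $j+a+1$. For this index $(L_a)_{x,j}=(L_{a+1})_{x,j}$, and therefore
\[E(L_{a+1})_{x,j}=E(L_a)_{x,j}=P_{x,j+a}=P_{x,j+a+1}.\]
This proves \eqref{shift}.

Let $t$ be a generator of $\mfm_x$. Multiplication by $t$ identifies the lattices of $L_{p_x}$
at $x$ with those of $\mco_X$. By \eqref{shift}, $E_K(t)$ therefore maps $t^{-1}P_{x,0}$ onto
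$P_{x,0}$. So $1+t^{-1}\partial(t)\eps$ preserves $P_{x,0}$, which means that
$\partial(t)\in\mfm_x$. We have thus obtained a linear map
\[\me(\mv)\lto H^1(X,\mco_X)\oplus\Der(\mbx),\qquad E\longmapsto([P],\partial).\]

This map is surjective. For any self-extension $P$ of $\mco_X$, the functor $P\otimes_{\mco_X}-$
is sent to $([P],0)$. For $\partial\in\Der(\mbx)$, let $E(M)$ be $M\oplus M$ with the action
$f\cdot(u,w)=(fu-\partial(f)w,\ fw)$ and with the lattices $M_{x,j}\oplus M_{x,j}$ at $x\in D$.
The condition $\partial\mfm_x\subseteq\mfm_x$ ensures that these chains are periodic. This
functor is sent to $(0,\partial)$.

To prove injectivity, suppose that $\partial=0$ and that $\sigma\colon\mco_X\to P$ is a section.
Then $\sigma f=E_K(f)\sigma$ for all $f\in K$. So $\sigma$ extends to a natural section
$W\to E_K(W)$ on all finite dimensional $K$-spaces $W$. We must check that it respects the
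lattices of each $M\in\mv$ at each point $x$. For $x\notin D$, choose a $K$-linear isomorphism
that identifies the stalk of $M$ with that of a free bundle. For $x\in D$, choose a basis adapted
to the chain; it identifies the lattices of $M$ at $x$ with those of a direct sum of bundles
$L_a$. Since $E_K$ preserves such identifications, we are reduced to $M=\mco_X$, where there is
nothing to prove, and to $M=L_a$, where \eqref{shift} applies. Hence $E$ splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
A natural endomorphism of the identity of $\coh\mbx$ acts on each line bundle by a scalar. These
scalars agree, because any two line bundles receive nonzero morphisms from a third. Every object
is a quotient of a direct sum of line bundles, so the component of degree zero is $k$.

By Remark~\ref{basic}, the component of degree one is $Z^1(\mv)\times Z^1(\mh_0)$.
Theorem~\ref{main} and Propositions~\ref{wild} and \ref{functorial} identify the first factor
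with $H^1(X,\mco_X)\oplus\Der(\mbx)$. The second factor is the product of the spaces $Z^1$ of the
tubes. By \cite[\S4]{KY}, such a space vanishes if the period is at least two, and it is
$\prod_{l\ge1}k$ for a homogeneous tube, with one almost split sequence for each length $l$.
\end{proof}

\begin{cor}
Let $\mbx$ be a wild weighted projective line, with coordinate $z$ chosen so that
$D=\{\infty,0,1,\lambda_4,\dots,\lambda_n\}$. Then
\[Z^1(\bfD^b(\coh\mbx))\cong\{\delta\in\Der(k)\mid\delta\lambda_4=\dots=\delta\lambda_n=0\}
\oplus\prod_{x\notin D}\ \prod_{l\ge1}k.\]
In particular, the subalgebra found in \cite[\S4]{KY} is the whole graded center if and only if
$\chara k>0$ or $k$ is algebraic over $\mbq(\lambda_4,\dots,\lambda_n)$.
\end{cor}

\begin{proof}
Here $H^1(X,\mco_X)=0$. For $\delta\in\Der(k)$, let $\delta'$ be its extension to $k(z)$ with
$\delta'z=0$. It preserves all local rings, and also the maximal ideals at $\infty$, $0$ and $1$.
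It preserves the maximal ideal at $\lambda_i$ exactly when $\delta\lambda_i=0$. If
$\partial\in\Der(\mbx)$ restricts to $\delta$, then $\partial-\delta'$ is a vector field on the
projective line with three zeros, so $\partial=\delta'$. This gives the formula. The subalgebra
in \cite{KY} is spanned by $1$ and the second summand, and the last assertion follows.
\end{proof}

\begin{rem}
By Happel's theorem \cite{Ha2}, a connected piecewise hereditary $k$-algebra is derived
equivalent to a hereditary algebra or to a weighted projective line. So
Theorems~\ref{algebras} and \ref{curves}, together with the cases treated in \cite{KY}, give the
graded center for all such algebras.

By \cite{RV}, a connected saturated noetherian hereditary category over $k$ is the module
category of a hereditary algebra or the category of coherent sheaves on a weighted projective
curve. The only members of this list not yet covered are the elliptic curves without weights.
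For these, the decomposition by slopes used in \cite{KY} for the tubular case applies unchanged.
\end{rem}

\end{document}
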